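\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bbar}{\bar{\beta}}
\newcommand{\perr}{p_{\mathrm{err}}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{center}
{\bf\LARGE Information-theoretic limits on support recovery:\\[4pt]
A short proof by centering}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wang, Wainwright and Ramchandran bounded from below the number $n$ of
noisy linear measurements needed to identify the support of a
$k$-sparse vector in $\R^p$, for every i.i.d.\ measurement ensemble with
zero mean and unit variance. We obtain their bounds from one integral
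and one application of Jensen's inequality. The candidate signals all
lie at the same distance from their mean, and the square of this
distance is exactly the signal-to-noise ratio in the theorem. Centering
at that mean removes every entropy inequality, covariance matrix and
binomial identity from the argument. The same lemma gives their bounds
for sparsified Gaussian matrices. We also supply two things that the
original argument leaves out: a proof of the condition $n>k-1$, and a
constant lower bound on the error probability all the way up to the
stated threshold for general ensembles.
\end{abstract}

\noindent{\bf Keywords:} Support recovery; converse bounds; change of
measure; non-Gaussian ensembles; sparsified measurements.

\section{Introduction}

In sparse regression and compressive sensing, one sees a small number of
noisy linear measurements of a vector and wants to know which of its
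entries are non-zero. Lower bounds on the number of measurements, valid
for all decoders, are the benchmark for any algorithm. Following
Wainwright's analysis of Gaussian matrices~\cite{Wai09}, Wang,
Wainwright and Ramchandran~\cite{WWR08} proved such a bound for every
matrix whose entries are i.i.d.\ with zero mean and unit variance. They
also gave a refinement for sparsified Gaussian matrices.

Their proof first fixes the matrix. It applies Fano's inequality, splits
the entropy of the observations into coordinates, and bounds each
coordinate by a Gaussian entropy. It then averages over the matrix, using
concavity and an expected covariance that is found by counting pairs of
supports with a given overlap and summing with Vandermonde's identity.
The sparsified case needs a second calculation, with random mixture
densities and the moment generating function of a non-central chi-square
variable. We show that all of these steps can be dropped, with no loss in
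the bounds.

Section~\ref{SecProblem} sets up the model, and Section~\ref{SecRelated}
explains the idea and its relation to earlier work. The theorems are
stated in Section~\ref{SecMain} and proved in Section~\ref{SecProof},
and Section~\ref{SecDiscuss} has closing remarks. The two appendices are
used only for the refinement at the exact threshold.

\subsection{Problem formulation}
\label{SecProblem}

Fix integers $n\ge1$ and $1\le k<p$, and a number $\bmin>0$. The signal
class $\mathcal{C}(\bmin)$ consists of the vectors $\beta\in\R^p$ with
exactly $k$ non-zero entries, each of magnitude at least $\bmin$. We
observe
\[
Y=X\beta+W,
\]
where $W\sim N(0,I_n)$ is independent of the $n\times p$ matrix $X$. The
entries of $X$ are i.i.d., and their law may depend on $(n,p,k)$. A
decoder is a measurable map from $(X,Y)$ to an estimated support $\Shat$.

For a $k$-set $S$, let $e(S)$ be the supremum of $\Prob[\Shat\ne S]$ over
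the signals in $\mathcal{C}(\bmin)$ with support $S$. The probability is
over $X$ and $W$. Put
\[
\perr=\binom{p}{k}^{-1}\sum_S e(S).
\]
Recovery over $\mathcal{C}(\bmin)$ is \emph{asymptotically reliable} if
$\perr\to0$.

Logarithms are natural. We write $X_j$ for column $j$ of $X$, $\one_S$
for the indicator vector of a set $S$, and $\phi$ for the standard normal
density.

\subsection{Our contributions}
\label{SecRelated}

We compare the observations with a product density translated by
$X\bbar$, where $\bbar$ is the mean of the candidate signals, and we
average over the support, the matrix and the noise in a single
expectation. The translation does two jobs. It subtracts the columns
common to all candidates, and it produces the factor $1-k/p$ for which
\cite{WWR08} needs the covariance calculation. The only property of $X$
that is then used is $\E(Xv)_i^2=\|v\|_2^2$.

The testing inequality that we use, Lemma~\ref{LemMain}, is known in
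substance. Its integral is the change of measure behind the converses of
Verd\'u and Han~\cite{VH94} and of Polyanskiy, Poor and
Verd\'u~\cite{PPV10}; see~\cite{VJ} for statistical applications. Its
conclusion is the form of Fano's inequality with an arbitrary reference
measure~\cite{GMS}, reached by the Jensen step of the Donsker--Varadhan
formula. We prove it in full. The simplification comes from the choice of
reference measure and from the order of averaging.

Our families of candidate signals come from~\cite{WWR08} and its journal
version~\cite{WWR10}, which allows any number $m$ of unknown indices.
Among later converses, that of Jin, Kim and Rao~\cite{JKR} again combines
Fano's inequality with maximum entropy. The general frameworks of
Aksoylar, Atia and Saligrama~\cite{AAS} and of Scarlett and
Cevher~\cite{SC} reduce the problem to a conditional mutual information.
For Gaussian matrices this equals $\frac12\log(1+m\bmin^2)$, without the
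correction factor in~\eqref{EqnNP} below. The closest idea to our
centering is in Reeves, Xu and Zadik~\cite{RXZ}. For Gaussian matrices,
they bound each increment of mutual information through the current mean
squared error, and they note that $k(1-k/p)$ is the error of the prior
mean.

The term $k-1$ is stated in~\cite{WWR08} without proof. The reason for it
is familiar for generic noiseless measurements: too short an observation
is consistent with every support~\cite{FRG}. We give an argument for
arbitrary entry distributions, with the signal chosen independently
of~$X$.

\section{Main results and consequences}
\label{SecMain}

For $1\le m\le k$, define
\begin{equation}
\label{EqnNP}
N_m=\binom{p-k+m}{m},\qquad
P_m=m\bmin^2\Big(1-\frac{m}{p-k+m}\Big).
\end{equation}

\subsection{Bounds on dense ensembles}

The thresholds $f_1$ and $f_2$ of~\cite{WWR08} correspond to $m=k$ and
$m=1$:
\[
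f_1=\frac{\log\binom pk-1}
{\frac12\log\big(1+k\bmin^2(1-\frac kp)\big)},\qquad
f_2=\frac{\log(p-k+1)-1}
{\frac12\log\big(1+\bmin^2(1-\frac1{p-k+1})\big)}.
\]

\begin{theorem}[General ensembles]
\label{ThmDense}
Suppose that the entries of $X$ are i.i.d.\ with mean zero and variance
one. Then the following hold for every decoder.
\begin{enumerate}
\item[(a)] For each $m=1,\dots,k$,
\[
(1-\perr)\log N_m\le\frac n2\log(1+P_m)+\log2 .
\]
\item[(b)] If $n\le k-1$, then $\perr\ge\frac12(1-n/k)^2$.
\item[(c)] If $n\le\max\{f_1,f_2,k-1\}$, then $\perr\ge10^{-6}$.
\end{enumerate}
In particular, asymptotically reliable recovery requires
$n>\max\{f_1,\,f_2,\,k-1\}$.
\end{theorem}

The last sentence is Theorem~1 of~\cite{WWR08}. The proof given there
establishes part~(a) for $m=k$ and $m=1$, with $1$ in place of $\log2$,
and reads the necessary condition off these two inequalities. So
\emph{part~(a) alone replaces the whole original proof}. It gives
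$n\ge(1-\perr)\max\{f_1,f_2\}$ as soon as $\perr\le1-\log2$. Together
with~(b), it shows that reliable recovery forces
$n\ge(1-o(1))\max\{f_1,f_2,k-1\}$, which is the customary meaning of such
a condition.

Fano's bound vanishes at the threshold itself, so it cannot remove the
factor $1-o(1)$. Part~(c) does so. It goes beyond what is proved
in~\cite{WWR08}, and we treat it last.

\subsection{Effect of measurement sparsity}

In the $\gamma$-sparsified ensemble, where $0<\gamma\le1$, each entry of
$X$ is drawn from $N(0,1/\gamma)$ with probability $\gamma$ and is zero
otherwise. Let $\psi_m$ be the density of the mixture
\[
\sum_{\ell=0}^m\binom m\ell\gamma^\ell(1-\gamma)^{m-\ell}\,
N\Big(0,\,1+\frac{\ell\bmin^2}{\gamma}\Big),
\]
and put $I_m=-\int\psi_m\log\psi_m-\frac12\log(2\pi e)$. The thresholds
in Theorem~2 of~\cite{WWR08} are $g_1=(\log N_k-1)/I_k$,
$g_2=(\log N_1-1)/I_1$ and $k-1$.

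\begin{theorem}[Sparse ensembles]
\label{ThmSparse}
For the $\gamma$-sparsified ensemble, every decoder satisfies
\[
(1-\perr)\log N_m\le nI_m+\log2\qquad\text{for each } m=1,\dots,k.
\]
\end{theorem}

The cases $m=k$ and $m=1$ are again the inequalities with which the
original proof ends. They give $n\ge(1-\perr)\max\{g_1,g_2\}$ once
$\perr\le1-\log2$. The condition $n>k-1$ follows from
Theorem~\ref{ThmDense}, which applies to this ensemble for any scaling
of~$\gamma$.

\section{Proofs of our main results}
\label{SecProof}

\noindent{\bf Restricted ensembles:}
Fix $m$, and write $N=N_m$ and $P=P_m$. Given a set $T$ of $k-m$ indices,
draw $S$ uniformly from the $N$ supports that contain $T$, independently
of $(X,W)$, and let $\beta=\bmin\one_S$. Let $A$ be the event $\Shat=S$.
If $T$ is itself uniformly random, then $S$ is uniform over all supports.
We can therefore fix a set $T$ for which
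\begin{equation}
\label{EqnT}
\Prob[A]\ge1-\perr .
\end{equation}

\begin{lemma}
\label{LemMain}
Let $\bbar\in\R^p$ be a fixed vector and $q$ a positive probability
density on $\R$. Put
\[
V=Y-X\bbar,\qquad R=\prod_{i=1}^n\frac{q(V_i)}{\phi(W_i)} .
\]
Then $\E[R\one_A]\le1/N$ and\/ $(1-\perr)\log N\le\log2-\E\log R$.
\end{lemma}

\begin{proof}
Given $X$ and $S$, the denominator of $R$ is the density of $Y$,
evaluated at $Y$. Hence, for every Borel set $G\subseteq\R^n$,
\[
\E\big[R\,\one_{\{Y\in G\}}\mid X,S\big]
=\int_G\,\prod_{i=1}^nq\big(y_i-(X\bbar)_i\big)\,dy .
\]
The right side is a probability measure in $G$ that does not depend on
$S$. Taking $G=\R^n$ gives $\E R=1$. Given $X$, the decoding regions of
the $N$ supports are disjoint, so their measures sum to at most one, and
$\E[R\one_A]\le1/N$. Thus $\E[RN^{\one_A}]\le2$. By Jensen's inequality,
$\E\log R+\Prob[A]\log N\le\log2$. Now use~\eqref{EqnT}.
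\end{proof}

\subsection{Proof of Theorem~\ref{ThmDense}, parts (a) and (b)}

\subsubsection{Centering at the mean}
\label{SecCenter}

Take $\bbar=\E\beta$. With $r=p-k+m$, this vector equals $\bmin$ on $T$
and $\bmin m/r$ on the other $r$ coordinates. So, for every $S$,
\[
\|\beta-\bbar\|_2^2
=\bmin^2\Big[m\Big(1-\frac mr\Big)^2+(r-m)\Big(\frac mr\Big)^2\Big]=P .
\]
Since $V=X(\beta-\bbar)+W$, we have $\E V_i^2=1+P$. Let $q$ be the
$N(0,1+P)$ density. Then
\begin{equation}
\label{EqnD}
-\log R=\frac n2\log(1+P)+D,\qquad\text{where}\quad
D=\frac{\|V\|_2^2}{2(1+P)}-\frac{\|W\|_2^2}{2}.
\end{equation}
As $\E D=0$, Lemma~\ref{LemMain} gives part~(a). \qed

\subsubsection{Fewer measurements than non-zeros}

Let $n\le k-1$ and
$\rho=\Prob[X_1-X_2\in\spn(X_3,\dots,X_{k+1})]$. We claim that
\begin{equation}
\label{EqnRho}
\perr\ge\rho/2 .
\end{equation}
Take any set $U$ of $k-1$ indices and two distinct indices $i,j\notin U$.
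Let $\xi$ vanish off $U$ and have independent entries, uniform on
$[t,2t]$, on $U$, where $t\ge\bmin$. Consider the two signals
$\bmin\one_{\{i\}}+\xi$ and $\bmin\one_{\{j\}}+\xi$.

With probability $\rho$, we have $\bmin(X_i-X_j)=Xv$ for some $v$
supported on $U$, and then
\[
X(\bmin\one_{\{i\}}+\xi)=X(\bmin\one_{\{j\}}+\xi+v).
\]
The laws of $\xi$ and $\xi+v$ are within $\|v\|_1/t$ in total variation.
Given such an $X$, the error probabilities under the two signals
therefore sum to at least $1-\|v\|_1/t$. Letting $t\to\infty$ and using
Fatou's lemma, we get $e(U\cup\{i\})+e(U\cup\{j\})\ge\rho$. Averaging
over $(U,i,j)$ proves~\eqref{EqnRho}.

Among $k$ vectors in $\R^n$, those outside the span of the others are
linearly independent, so there are at most $n$ of them. By symmetry,
$X_1\in\spn(X_3,\dots,X_{k+1})$ with probability at least $1-n/k$. Given
this span, $X_1$ and $X_2$ are i.i.d., so by Cauchy--Schwarz both lie in
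it with probability at least $(1-n/k)^2$. This proves part~(b). \qed

\subsection{Proof of Theorem~\ref{ThmSparse}}

Take $\bbar=\bmin\one_T$, so that
$V_i=\bmin\sum_{j\in S\setminus T}X_{ij}+W_i$. Given that $\ell$ of these
$m$ entries are non-zero, $V_i$ is $N(0,1+\ell\bmin^2/\gamma)$. Hence
$V_i$ has density $\psi_m$. With $q=\psi_m$ we get $-\E\log R=nI_m$, and
Lemma~\ref{LemMain} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{ThmDense}, part (c)}

Suppose first that $n\le f_1$ or $n\le f_2$, and take $m=k$ or $m=1$
accordingly. Then $(1+P)^{n/2}\le N/2$. This inequality is all that we
use, so the proof also covers $f_1$ and $f_2$ read with base-two
logarithms. By~\eqref{EqnD} and Lemma~\ref{LemMain},
$\E[e^{-D}\one_A]\le1/2$.

Let $M(\lambda)=\E e^{-\lambda D}$, which is at least $1$ because
$\E D=0$. The next lemma is proved in Appendix~\ref{AppDouble}.

\begin{lemma}
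\label{LemDouble}
The function $M$ is continuous on $[0,\frac12]$, and
$M(2\lambda)\le M(\lambda)^8$ for $0\le\lambda\le\frac14$.
\end{lemma}

We follow the Paley--Zygmund method. For $0<\lambda\le\frac14$, Jensen's
inequality on $A$ and Cauchy--Schwarz on its complement give
\[
M(\lambda)=\E\big[(e^{-D}\one_A)^\lambda\big]
+\E\big[e^{-\lambda D}\one_{A^c}\big]
\le2^{-\lambda}+\sqrt{\perr\,M(2\lambda)} .
\]
Take $\lambda=\frac14$ if $M(\frac14)\le2$, and otherwise choose
$\lambda<\frac14$ with $M(\lambda)=2$. In both cases
$M(\lambda)-2^{-\lambda}\ge1-2^{-1/4}$ and $M(2\lambda)\le2^8$. Hence
$\perr\ge2^{-8}(1-2^{-1/4})^2>10^{-5}$.

If instead $n\le k-1$, we combine~\eqref{EqnRho} with the following
lemma, proved in Appendix~\ref{AppSpan}.

\begin{lemma}
\label{LemSpan}
If $n\le k-1$, then $\rho\ge300^{-2}$.
\end{lemma}

\noindent This gives $\perr\ge\frac12\cdot300^{-2}>10^{-6}$. \qed

\section{Discussion}
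\label{SecDiscuss}

The four bounds $f_1,f_2,g_1,g_2$ of~\cite{WWR08} are instances of one
inequality, with two choices of the pair $(\bbar,q)$. No quantity has to
be computed for a fixed matrix and averaged afterwards, which is why the
four lemmas on covariances and random densities in the original proof are
no longer needed. The proof of Theorem~\ref{ThmDense}(a) does not even
use independence of the entries: it applies whenever each row of $X$ has
second-moment matrix $I_p$.

We leave two refinements aside. For $g_1$ and $g_2$ we prove what the
original argument proves, and we do not claim an analogue of
Theorem~\ref{ThmDense}(c). Also, the journal version~\cite{WWR10} states
the last term as $k$, whereas we treat the term $k-1$ of~\cite{WWR08}.

\appendix

\section{Proof of Lemma~\ref{LemDouble}}
\label{AppDouble}

As in Feige's small-deviation inequality~\cite{Feige}, the point is that
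a non-negative variable has a controlled lower tail, however heavy its
upper tail may be.

Keep the notation of Section~\ref{SecCenter}, and put $Z=X(\beta-\bbar)$
and $\theta=P/(1+P)\in(0,1)$. Given $S$, the pairs $(Z_i,W_i)$ are
i.i.d. Their law does not depend on $S$, because the vectors
$\beta-\bbar$ are permutations of one another. The variable
$\zeta=Z_1^2/P$ is non-negative and has mean one. For
$0\le\lambda\le\frac12$, the Gaussian integral over $W_1$ gives
\[
M(\lambda)^{1/n}=(1-\lambda\theta)^{-1/2}\,\E e^{-a(\lambda)\zeta},
\qquad
a(\lambda)=\frac{\theta\lambda(1-\lambda)}{2(1-\lambda\theta)} .
\]
This is continuous in $\lambda$. Write it as
$e^{u(\lambda)}F(a(\lambda))$, where $F(a)=\E e^{a(1-\zeta)}$ and
\[
u(\lambda)=-\tfrac12\log(1-\lambda\theta)-a(\lambda)
=\sum_{j\ge2}c_j\lambda^j,\qquad
c_j=\tfrac12\theta^{j-1}\Big(1-\theta+\frac\theta j\Big).
\]
We bound the two factors separately for $\lambda\le\frac14$.

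The $c_j$ are positive and decreasing, so
$u(2\lambda)\le4c_2\lambda^2/(1-2\lambda)\le8u(\lambda)$.

Next, the function $h(x)=e^x-1-x=x^2\int_0^1(1-s)e^{sx}\,ds$ satisfies
$h(2x)\le8h(x)$ for all $x\le\log2$. With $a=a(\lambda)\le\frac18$, the
variable $x=a(1-\zeta)$ has mean zero and is at most $\frac18$. Therefore
\[
F(2a)=1+\E h(2x)\le1+8\,\E h(x)\le\big(1+\E h(x)\big)^8=F(a)^8 .
\]
Since $F$ is convex and $F\ge1=F(0)$, it is non-decreasing on
$[0,\infty)$. As $a(2\lambda)\le2a(\lambda)$, we conclude that
$F(a(2\lambda))\le F(a(\lambda))^8$. \qed

\section{Proof of Lemma~\ref{LemSpan}}
\label{AppSpan}

Let $B$ be the square matrix with columns $X_3,\dots,X_{n+2}$. It
suffices to bound from below the probability that $X_1-X_2$ lies in the
column space of $B$.

For a fixed entry distribution, a positive bound is immediate from an
observation of Odlyzko~\cite{Odl}. If $\alpha<1$ is the largest mass of
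an atom, a subspace of codimension $d$ contains a fresh column with
probability at most $\alpha^d$, because $d$ coordinates are determined by
the others. So $B$ is invertible with probability at least
$\prod_{d\ge1}(1-\alpha^d)>0$. To make the constant uniform over all
distributions, we use the standard union bound over sparse null vectors
(see, e.g.,~\cite{Maples,NP}).

Let $L$ index the rows of $B$ that lie in the span of the other rows.
Every left null vector of $B$ is supported in $L$, and a generic one has
support exactly $L$. Put $\kappa=\Prob[X_{11}=X_{12}]$, with the
convention $0^0=1$, and define the events
\[
E_1=\{\kappa^{|L|}>\tfrac12\},\qquad E_2=\{|L|>n/100\},\qquad
E_3=(E_1\cup E_2)^c .
\]

Given $B$, the vector $X_1-X_2$ vanishes on $L$ with probability
$\kappa^{|L|}$. It is then orthogonal to every left null vector, and so
lies in the column space. Hence $\rho\ge\Prob[E_1]/2$.

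By symmetry, $\Prob[1\in L]=\E|L|/n\ge\Prob[E_2]/100$. Since $B$ and its
transpose have the same law, a column lies in the span of $n-1$ other
columns with at least this probability. The Cauchy--Schwarz step in the
proof of part~(b) then gives $\rho\ge(\Prob[E_2]/100)^2$.

It remains to show that $\Prob[E_3]\le\frac13$, for then $E_1$ or $E_2$
has probability at least $\frac13$. Let $v$ be a fixed vector with $\ell$
non-zero entries, where $\kappa^\ell\le\frac12$. The coordinates of
$X_1-X_2$ are independent and symmetric. Unless they all vanish on the
support of $v$, flipping the sign of the first non-zero one there changes
$\langle v,X_1-X_2\rangle$. Thus
\[
\Prob[\langle v,X_1\rangle=0]^2\le\Prob[\langle v,X_1-X_2\rangle=0]
\le\frac{1+\kappa^\ell}2\le\frac34 .
\]

On $E_3$, the size $\ell=|L|$ satisfies $1\le\ell\le n/100$ and
$\kappa^\ell\le\frac12$. The submatrix formed by the rows in $L$ has its
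column space spanned by some $\ell$ of its columns. The resulting
$\ell\times\ell$ block has the same left null vectors as the submatrix,
including one with no zero entry. Now fix the rows and columns of such a
block, condition on its entries, and choose a null vector $v$ of this
kind if there is one. The other $n-\ell$ columns are all orthogonal to
$v$ with probability at most $(3/4)^{(n-\ell)/2}$. Therefore
\[
\Prob[E_3]\le\sum_{1\le\ell\le n/100}\binom n\ell^2
\Big(\frac34\Big)^{(n-\ell)/2}
\le e^{0.1122\,n}\Big(\frac34\Big)^{0.495\,n}\le e^{-0.03\,n}.
\]
Here we used $\sum_{\ell\le n/100}\binom n\ell\le e^{0.0561\,n}$, the
usual bound by the binary entropy of $1/100$. The sum is empty when
$n<100$, so in all cases $\Prob[E_3]\le e^{-3}<\frac13$. \qed

\begin{thebibliography}{99}

\bibitem{AAS} C.~Aksoylar, G.~Atia and V.~Saligrama. Sparse signal
processing with linear and nonlinear observations: A unified
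Shannon-theoretic approach. arXiv:1304.0682.

\bibitem{Feige} U.~Feige. On sums of independent random variables with
unbounded variance and estimating the average degree in a graph.
\emph{SIAM J. Comput.}, 35, 2006.

\bibitem{FRG} A.~K. Fletcher, S.~Rangan and V.~K. Goyal. Ranked sparse
signal support detection. arXiv:1110.6188.

\bibitem{GMS} S.~Gerchinovitz, P.~M\'enard and G.~Stoltz. Fano's
inequality for random variables. arXiv:1702.05985.

\bibitem{JKR} Y.~Jin, Y.-H. Kim and B.~D. Rao. Support recovery of sparse
signals. arXiv:1003.0888.

\bibitem{Maples} K.~Maples. Singularity of random matrices over finite
fields. arXiv:1012.2372.

\bibitem{NP} H.~H. Nguyen and E.~Paquette. Surjectivity of near square
random matrices. arXiv:1802.00001.

\bibitem{Odl} A.~M. Odlyzko. On subspaces spanned by random selections of
$\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47, 1988.

\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u. Channel coding
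rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory},
56, 2010.

\bibitem{RXZ} G.~Reeves, J.~Xu and I.~Zadik. The all-or-nothing
phenomenon in sparse linear regression. arXiv:1903.05046.

\bibitem{SC} J.~Scarlett and V.~Cevher. Limits on support recovery with
probabilistic models: An information-theoretic framework.
arXiv:1501.07440.

\bibitem{VJ} R.~Venkataramanan and O.~Johnson. A strong converse bound
for multiple hypothesis testing, with applications to high-dimensional
estimation. arXiv:1706.04410.

\bibitem{VH94} S.~Verd\'u and T.~S. Han. A general formula for channel
capacity. \emph{IEEE Trans. Inform. Theory}, 40, 1994.

\bibitem{Wai09} M.~J. Wainwright. Information-theoretic limits on
sparsity recovery in the high-dimensional and noisy setting.
\emph{IEEE Trans. Inform. Theory}, 55, 2009.

\bibitem{WWR08} W.~Wang, M.~J. Wainwright and K.~Ramchandran.
Information-theoretic limits on sparse signal recovery: Dense versus
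sparse measurement matrices. Technical report, UC Berkeley, 2008.
arXiv:0806.0604.

\bibitem{WWR10} W.~Wang, M.~J. Wainwright and K.~Ramchandran. Journal
version of~\cite{WWR08}. \emph{IEEE Trans. Inform. Theory}, 56, 2010.

\end{thebibliography}

\end{document}
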